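# Shear-induced spin polarization with self-energy corrections to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the axial Wigner function of interacting massive fermions in local equilibrium at first order in gradients, to all orders in the self-energy and without the quasiparticle approximation. We then show that energy conservation fixes its thermal-shear part. To linear order, an irrotational flow is a unitary transformation of homogeneous equilibrium. In the fluid rest frame the shear-induced polarization is therefore a momentum derivative of the equilibrium vector Wigner function. This relation holds for any coupling, mass, temperature and density, applies to the gauge-invariant quark Wigner function of QCD, and extends to all orders in the gradients of the flow. It also gives the shear-induced axial and tensor self-energies in closed form. With hard-thermal-loop input, the shear correction of Fang, Pu and Yang is recovered as one of three contributions of the same order, and we evaluate their sum.

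## I. Introduction

Hyperons produced in heavy ion collisions are polarized, both globally and along the beam [2]. Thermal shear is one source of the local polarization [3–5], and it is important for describing the azimuthal pattern of the data [6]. The formula used for it was derived for free fermions, while the quark-gluon plasma is strongly interacting.

Fang, Pu and Yang [1] addressed this problem by including the dispersive self-energy in quantum kinetic theory. They found that the gradient of the vector self-energy polarizes quarks as an electromagnetic field does, and evaluated this term in the hard-thermal-loop (HTL) approximation. Their solution assumes quasiparticles and is linear in the self-energy. Their estimate also omits the dynamical spin vector and the axial and tensor self-energies. The latter were left open because they seem to require the Wigner function of polarized gluons in local equilibrium.

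The same authors later treated global equilibrium at order $g^2$ in the HTL approximation [7], where the shear vanishes. Lin and Tian computed one-loop gradient corrections to the spectral function of massless quarks [8]. The spin-rotation coupling is known to receive thermal radiative corrections [9]. The gradient term of Ref. [1] has recently been applied, again in isolation, near the critical point [10], and an exact Kubo-Martin-Schwinger (KMS) relation has been obtained for vector fields in rotating equilibrium [11]. Collisions give a separate contribution beyond local equilibrium [12]. To our knowledge, the local-equilibrium shear term has not been determined in an interacting gauge theory.

In this work we determine it to all orders. Equation (8) gives the axial Wigner function for all first-order gradients in terms of the full self-energy. Our main results are Eqs. (15), (18) and (19) for the gauge-invariant Wigner function and Eq. (22) for the self-energies. None of them requires a polarized gluon propagator.

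The method builds on two known ideas. The energy density generates local time translations [13]. A local-equilibrium state can be described by a stationary geometry, with an invariance under position-dependent shifts of time [14,15]. Ref. [8] also relates flows to metric perturbations. The new step is to use this invariance as a Ward identity for the quark two-point function.

Section II derives the solution and the Ward identity. Section III applies them to spin polarization, and Sec. IV concludes. The appendices contain the Dirac algebra and independent checks.

We set $\hbar=c=k_B=1$ and use $\eta^{\mu\nu}=\mathrm{diag}(+,-,-,-)$, $\epsilon^{0123}=1$, $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3$ and $\gamma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$. The matrices $\alpha^i=\gamma^0\gamma^i$ and $\Gamma^i=\gamma^5\alpha^i$ satisfy
$$\Gamma^k\alpha^i=\delta^{ki}\gamma^5+i\epsilon^{kil}\alpha^l,\qquad \alpha^i\Gamma^k=\delta^{ki}\gamma^5-i\epsilon^{kil}\alpha^l .$$
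Repeated Latin indices are summed, and $p=|\mathbf p|$.

## II. Wigner functions in local equilibrium with self-energy corrections

### A. Density operator and Wigner function

On the hyperplane $t=0$ the local-equilibrium state is [16]
$$\hat\rho=\frac{e^{-\Upsilon}}{\mathrm{Tr}\,e^{-\Upsilon}},\qquad \Upsilon=\int d^3x\,\big[\beta^0T^{00}-\beta^iT^{0i}-\zeta j^0\big],\tag{1}$$
with $\beta^\mu(\mathbf x)=u^\mu/T$ and $\zeta(\mathbf x)=\mu/T$. We assume the following.

1. $T^{\mu\nu}$ is the symmetric, conserved (Belinfante) tensor.
2. The Dirac kinetic term is the only term of $T^{00}$ containing a derivative of $\psi$.
3. Homogeneous equilibrium at rest is invariant under translations, rotations, parity and time reversal. Its static correlations decay fast enough to have first moments, as any gradient expansion requires.

The first two conditions hold in QED, QCD and Yukawa theories. We use canonical commutators, with a regulator that preserves Poincaré and gauge invariance. No expansion in the coupling is made before Sec. III B.

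The color-averaged equal-time correlator is
$$R_{ab}(\mathbf x,\mathbf y)=\langle\psi_b^\dagger(\mathbf y)\,U(\mathbf y,\mathbf x)\,\psi_a(\mathbf x)\rangle ,\tag{2}$$
where $U=\mathcal P\exp\big(ig\int_{\mathbf x}^{\mathbf y}d\mathbf z\cdot\mathbf a\big)$ is the straight link of the full gauge field $\mathbf a$. With $\mathbf X=(\mathbf x+\mathbf y)/2$ and $\mathbf r=\mathbf x-\mathbf y$, the Wigner function is $R(\mathbf X,\mathbf p)=\int d^3r\,e^{-i\mathbf p\cdot\mathbf r}R$. Its components are
$$F=\mathrm{tr}\,\gamma^0R,\qquad \mathbf V=\mathrm{tr}\,\boldsymbol\alpha R,\qquad A^0=\mathrm{tr}\,\gamma^5R,\qquad \mathbf A=\mathrm{tr}\,\boldsymbol\Gamma R .\tag{3}$$
They are normalized as four times the $q_0$-integrated Clifford components of Ref. [1].

### B. Solution to all orders in the self-energy

To define a self-energy we drop the link and use a covariant gauge, including the gauge-fixing and ghost terms in $T^{\mu\nu}$. The state (1) is stationary under $\psi(s)=e^{i\Upsilon s}\psi e^{-i\Upsilon s}$. We introduce
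$$\varrho(w)=\int ds\,e^{iws}\langle\{\psi(s,\mathbf x),\psi^\dagger(\mathbf y)\}\rangle,\qquad \mathcal G(w)=\int\frac{dw'}{2\pi}\frac{\varrho(w')}{w-w'} .\tag{4}$$
At $w=i\pi(2n+1)$, $\mathcal G$ is the imaginary-time propagator of the state. Cyclicity of the trace gives the exact KMS relation
$$R=\int\frac{dw}{2\pi}\,\frac{\varrho(w)}{e^w+1}.\tag{5}$$

For free fields $\mathcal G^{-1}$ has the Wigner transform
$$w-\beta^0(\boldsymbol\alpha\cdot\mathbf p+\gamma^0m)+\boldsymbol\beta\cdot\mathbf p+\zeta+\tfrac14(\nabla\times\boldsymbol\beta)\cdot\boldsymbol\Gamma .$$
We therefore define
$$S=\sqrt{\beta^0}\,\mathcal G\sqrt{\beta^0}\,\gamma^0,\qquad q^\mu=\Big(\frac{w+\zeta+\boldsymbol\beta\cdot\mathbf p}{\beta^0},\ \mathbf p\Big),\tag{6}$$
so that $w=\beta\cdot q-\zeta$. To first order in gradients, the inverse propagator of the interacting theory is
$$S^{-1}=\gamma^\mu\tilde q_\mu-\tilde m+i\gamma^5\Sigma_P+\gamma^5\gamma^\mu B_\mu+\tfrac12\gamma^{\mu\nu}\Sigma_{T,\mu\nu},\tag{7}$$
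where
$$\tilde q^\mu=q^\mu+\Sigma_V^\mu,\qquad \tilde m=m-\Sigma_F,\qquad B^\mu=\Sigma_A^\mu+\Big(0,\frac{\nabla\times\boldsymbol\beta}{4\beta^0}\Big).$$
The self-energies are complex functions of $w$, $\mathbf p$ and $\mathbf X$. By assumption 3, $\Sigma_P$, $\Sigma_A$ and $\Sigma_T$ vanish in homogeneous equilibrium, so they are of first order.

Inverting Eq. (7) with the Moyal product (Appendix A) gives, for $\mathsf A^\mu=\mathrm{tr}(\gamma^\mu\gamma^5S)$,
$$\mathsf A^\mu=\frac4{D^2}\Big[\tfrac12\epsilon^{\mu\nu\rho\sigma}\tilde q_\nu\{\tilde q_\rho,\tilde q_\sigma\}+\tilde m\,\epsilon^{\mu\nu\rho\sigma}\tilde q_\nu\Sigma_{T,\rho\sigma}+2(\tilde q\cdot B)\tilde q^\mu-(\tilde q^2+\tilde m^2)B^\mu\Big].\tag{8}$$
Here $D=\tilde q^2-\tilde m^2$, and $\{a,b\}=\partial_{\mathbf X}a\cdot\partial_{\mathbf p}b-\partial_{\mathbf p}a\cdot\partial_{\mathbf X}b$ is taken at fixed $w$. Equation (5) becomes
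$$A^\mu=\int\frac{dq_0}{2\pi}\,\frac{\mathrm{Disc}\,\mathsf A^\mu}{e^{\beta\cdot q-\zeta}+1},\qquad \mathrm{Disc}\,h=i\,[h(q_0+i0)-h(q_0-i0)].\tag{9}$$

For quasiparticles, $\mathrm{Disc}\,D^{-1}=2\pi\,\mathrm{sgn}(q_0)\delta(D)$ and $\mathrm{Disc}\,D^{-2}=-2\pi\,\mathrm{sgn}(q_0)\delta'(D)$. Equation (8) then takes the form of the non-dynamical solution of Ref. [1], with $2\partial_{[\rho}\Sigma_{V,\sigma]}$ replaced by the full Poisson bracket. In general it also includes the width and the continuum. It contains no undetermined spin vector, because the KMS relation fixes the occupation.

### C. Ward identity

Let $\Upsilon_0=\beta^0H-\boldsymbol\beta\cdot\mathbf P-\zeta N$ describe a homogeneous state, with averages $\langle\cdots\rangle_0$. For a smooth function $\phi(\mathbf x)$ of compact support, consider the local boost
$$\delta\beta^0=\boldsymbol\beta\cdot\nabla\phi,\qquad \delta\boldsymbol\beta=\beta^0\nabla\phi,\qquad\delta\zeta=0.\tag{10}$$
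Define $K=\int d^3x\,\phi\,T^{00}$. Energy conservation and $T^{i0}=T^{0i}$ give
$$i[\Upsilon_0,K]=\int d^3x\,\phi\,(\beta^0\partial_t+\beta^i\partial_i)T^{00}=\int d^3x\,\partial_i\phi\,(\beta^0T^{0i}-\beta^iT^{00})=-\delta\Upsilon .\tag{11}$$
Hence $\Upsilon_0+\delta\Upsilon=e^{iK}\Upsilon_0e^{-iK}+\mathcal O(\phi^2)$. The linear response of any operator is then
$$\delta\langle O\rangle=-i\langle[K,O]\rangle_0 .\tag{12}$$

This commutator does not depend on the form of the interaction. The kinetic term of $K$ is $\frac12\int\psi^\dagger(\phi h_0+h_0\phi)\psi$ with $h_0=-i\boldsymbol\alpha\cdot\nabla$. Every other term contributes $\phi(\mathbf x)$ times its own contribution to $\dot\psi$, by assumption 2. Therefore
$$i[K,\psi]=\phi\,\dot\psi-\tfrac12\boldsymbol\alpha\cdot\nabla\phi\;\psi .\tag{13}$$

### D. Gauge-invariant Wigner function

The operator in Eq. (2) is gauge invariant, so we may use the temporal gauge. There $i[K,\mathbf a]=-\phi\,\mathbf E$. Equations (12) and (13) give
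$$\begin{aligned}\delta R={}&\tfrac12\boldsymbol\alpha\cdot\nabla\phi(\mathbf x)\,R_0+\tfrac12R_0\,\boldsymbol\alpha\cdot\nabla\phi(\mathbf y)\\&-\phi(\mathbf x)\langle\psi^\dagger U\dot\psi\rangle_0-\phi(\mathbf y)\langle\dot\psi^\dagger U\psi\rangle_0-\int_{-1/2}^{1/2}d\lambda\,\phi(\mathbf z_\lambda)\,\mathcal E_\lambda ,\end{aligned}\tag{14}$$
where $R_0$ is the homogeneous correlator, $\mathbf z_\lambda=\mathbf X+\lambda\mathbf r$, and
$$\mathcal E_\lambda=ig\,\langle\psi^\dagger(\mathbf y)U(\mathbf y,\mathbf z_\lambda)\,\mathbf r\cdot\mathbf E(\mathbf z_\lambda)\,U(\mathbf z_\lambda,\mathbf x)\psi(\mathbf x)\rangle_0 .$$

**Fluid at rest.** For $\boldsymbol\beta=0$, Eq. (10) describes the flow $\mathbf v=\nabla\phi$ at fixed $T$ and $\mu$. Each equilibrium correlator in Eq. (14) depends on the single vector $\mathbf r$, from which no pseudovector or pseudoscalar can be built. The second line thus has no axial part. Tracing the first line gives $A^0=0$ and
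$$\boxed{\ \mathbf A(\mathbf x,\mathbf y)=\frac i2\,[\mathbf v(\mathbf x)-\mathbf v(\mathbf y)]\times\mathbf V_0(\mathbf r)\ }\tag{15}$$
This holds to linear order in any irrotational flow, and to all orders in its gradients and in the coupling.

**General flow.** Now let $\beta^\mu(\mathbf X)$ be arbitrary, and choose $\mathbf X=0$. The symmetric gradient
$$\kappa_{ij}=\frac{\partial_i\beta^j+\partial_j\beta^i}{2\beta^0}$$
is generated by Eq. (10) with $\phi=\frac12\kappa_{ij}x^ix^j$. This $\phi$ can be cut off at a large radius, and the cutoff removed by assumption 3. What remains of the linear variation of $\beta^\mu$ is
$$\delta\beta^0=x^i(\partial_i\beta^0-\kappa_{ij}\beta^j),\qquad \delta\beta^j=\tfrac12x^i(\partial_i\beta^j-\partial_j\beta^i).\tag{16}$$
This is a Killing field restricted to $t=0$. Its effect, which we label "eq", is the response of global equilibrium to thermal vorticity.

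For the quadratic $\phi$ we have $\phi(\mathbf x)=\phi(\mathbf y)=\kappa_{ij}r^ir^j/8$ and $\nabla\phi(\mathbf x)=-\nabla\phi(\mathbf y)=\kappa\mathbf r/2$. Stationarity gives $\langle\psi^\dagger U\dot\psi\rangle_0+\langle\dot\psi^\dagger U\psi\rangle_0+\int d\lambda\,\mathcal E_\lambda=0$. Equation (14) becomes
$$\delta R_{\rm sh}=\tfrac14\kappa_{ij}r^j[\alpha^i,R_0]+\tfrac12\kappa_{ij}r^ir^j\int_{-1/2}^{1/2}d\lambda\,\big(\tfrac14-\lambda^2\big)\mathcal E_\lambda .\tag{17}$$
In momentum space $r^j\to i\partial/\partial p^j$. With $d_i=\kappa_{ij}\,\partial/\partial p^j$, the complete first-order result is
$$\mathbf A=\mathbf A_{\rm eq}+\mathbf A_{\nabla\zeta}-\tfrac12\,\mathbf d\times\mathbf V_0+\mathbf A_{\rm link}.\tag{18}$$
Here $\mathbf A_{\nabla\zeta}$ is the response to $\nabla\zeta$, and $\mathbf A_{\rm link}$ is the axial trace of the last term of Eq. (17).

The link term is itself a homogeneous equilibrium correlator, and it is absent without gauge fields. By parity it is proportional to $\mathbf r\times\boldsymbol\beta$ in position space. It therefore vanishes whenever the hyperplane is orthogonal to $u^\mu(\mathbf X)$.

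In that frame $\mathbf V_0=V_0(p)\,\hat{\mathbf p}$. The trace of $\kappa_{ij}$ drops out, leaving the shear tensor $\sigma_{ij}=\frac12(\partial_iv_j+\partial_jv_i)-\frac13\delta_{ij}\nabla\cdot\mathbf v$:
$$\boxed{\ \mathbf A_{\rm sh}=(\mathbf p\times\sigma\mathbf p)\,\frac1{2p}\frac{d}{dp}\frac{V_0(p)}{p}\ }\tag{19}$$

At $r\neq0$, quark bilinears joined by a straight link are renormalized by a factor that depends on $|\mathbf r|$ but not on the Dirac matrix [17]. This factor is common to both sides of Eq. (15), so the relation also holds for the renormalized operators.

### E. Axial and tensor self-energies

We return to the propagator of Sec. II B and take the fluid at rest at $\mathbf X$. The evolution in Eq. (4) is conjugated by the same unitary operator as the state. Applying Eq. (13) to both fields gives
$$\delta\varrho=iq_0[\phi(\mathbf x)-\phi(\mathbf y)]\varrho+\tfrac12\boldsymbol\alpha\cdot\nabla\phi(\mathbf x)\,\varrho+\tfrac12\varrho\,\boldsymbol\alpha\cdot\nabla\phi(\mathbf y),$$
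with $q_0=T(w+\zeta)$. The same formula holds for $\mathcal G$. The extra term in the dispersion integral is proportional to $\delta^3(\mathbf x-\mathbf y)$, which is annihilated by $\phi(\mathbf x)-\phi(\mathbf y)$. Since $\gamma^0$ anticommutes with $\boldsymbol\alpha$, we obtain the operator identities
$$\delta S=[\Theta,S],\qquad \delta S^{-1}=[\Theta,S^{-1}],\qquad \Theta=iq_0\phi+\tfrac12\boldsymbol\alpha\cdot\nabla\phi .\tag{20}$$

For the quadratic $\phi$ the first term of $\Theta$ drops out at $\mathbf X$, and
$$\delta S=\tfrac i4\,d_i(\alpha^iS+S\alpha^i),\qquad \delta S^{-1}=\tfrac i4\,d_i(\alpha^iS^{-1}+S^{-1}\alpha^i).\tag{21}$$
We now use $\alpha^i\gamma^0+\gamma^0\alpha^i=0$, $\alpha^i\gamma^l+\gamma^l\alpha^i=-2i\epsilon^{ilk}\gamma^0\Gamma^k$, $\gamma^{0i}=i\alpha^i$ and $\gamma^5\gamma^\mu B_\mu=\gamma^0\boldsymbol\Gamma\cdot\mathbf B$ for $B^0=0$. The free part of $S^{-1}$ gives zero because $\kappa_{ij}$ is symmetric. Comparison with Eq. (7) yields
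$$\boxed{\ \boldsymbol\Sigma_A=-\tfrac12\,\mathbf d\times\boldsymbol\Sigma_V,\qquad \Sigma_{T,0i}=\tfrac12\,d_i\Sigma_F,\qquad \Sigma_A^0=\Sigma_{T,ij}=0\ }\tag{22}$$
The right-hand sides are homogeneous equilibrium self-energies, differentiated at fixed $q_0$.

The same algebra applied to $\delta S$ gives $\boldsymbol{\mathsf A}=-\frac12\mathbf d\times\mathrm{tr}(\boldsymbol\gamma S)$. Equation (19) thus holds separately at each frequency. Appendix B checks that inserting Eq. (22) into Eq. (8) gives the same result.

## III. Self-energy corrections to the spin polarization of massive quarks

### A. Shear term of the modified Cooper-Frye formula

We restrict Eq. (9) to $q_0>0$, as in Ref. [1], and mark the resulting quantities with a subscript $+$. The shear contribution to the local polarization $\boldsymbol{\mathcal P}=\mathbf A_+/2F_+$ is
$$\boldsymbol{\mathcal P}_{\rm sh}=\frac{\mathbf p\times\sigma\mathbf p}{4p\,F_+(p)}\,\frac{d}{dp}\frac{V_+(p)}{p}.\tag{23}$$
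Only the equilibrium spectral function enters.

Write $\Sigma_V^\mu=(s_0,\,s\,\mathbf p)$, and let $f(E)=[e^{(E-\mu)/T}+1]^{-1}$. A pole at $q_0=E_*(p)$ contributes $V_+=pZf(E_*)$, where $Z=4(1+s)/\partial_{q_0}D$ is evaluated at the pole. Hence
$$\mathbf A_+=\frac{\mathbf p\times\sigma\mathbf p}{2p}\Big[Z\,\frac{dE_*}{dp}\,f'(E_*)+\frac{dZ}{dp}\,f(E_*)\Big].\tag{24}$$

For free quarks $E_*=E=\sqrt{p^2+m^2}$ and $Z=2/E$. The first term is then $(\mathbf p\times\sigma\mathbf p)f'/E^2$, the known shear-induced polarization [4,5].

The second term, $-(\mathbf p\times\sigma\mathbf p)f/E^3$, comes from particle-antiparticle matrix elements of $T^{0i}$ (Appendix C). It belongs to the state (1), but it oscillates in real time and is dropped in kinetic theory. For $E\gg T$ it is smaller than the first term by $T/E$.

### B. Effects from the thermal QCD background

To compare with Ref. [1], we use the same HTL self-energy [18]:
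$$s_0=-\frac{m_f^2}{p}\mathcal Q_0(x),\qquad s=-\frac{m_f^2}{p^2}\mathcal Q_1(x),\qquad \Sigma_F=0,\qquad x=\frac{q_0}{p}.\tag{25}$$
Here $\mathcal Q_0=\frac12\ln\frac{x+1}{x-1}$, $\mathcal Q_1=x\mathcal Q_0-1$ and $m_f^2=\frac18g^2C_F(T^2+\mu^2/\pi^2)$. We work to first order in $m_f^2$, where $D=q^2-m^2-2m_f^2$.

Equation (22) gives $\Sigma_T=0$ and
$$\boldsymbol\Sigma_A=c\;\mathbf p\times\sigma\mathbf p,\qquad c=\frac{\partial_ps}{2p}=\frac{m_f^2}{2p^4}\Big[3\mathcal Q_1-\frac1{x^2-1}\Big].\tag{26}$$
Equation (8) then consists of three terms (Appendix D):
$$\boldsymbol{\mathsf A}=\frac{4\,\mathbf p\times\sigma\mathbf p}{D^2}\Big[\underbrace{2q^2c}_{\text{gradient of }\Sigma_V}\ \underbrace{-\,(q^2+m^2)\,c}_{\Sigma_A}\ +\underbrace{(1+s)}_{\text{gradient of }q_0}\Big].\tag{27}$$

The first term is the one evaluated in Ref. [1]. Its pole contributes $(\mathbf p\times\sigma\mathbf p)\,m_f^2G_{\omega_1}/E^5$ to $\mathbf A_+$, with
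$$G_{\omega_1}=x^2\big[3(x^2-1)\mathcal Q_1-1\big]Ef'+2x^2(3x^2\mathcal Q_1-1)f\tag{28}$$
and $x=E/p$. This is the function $G_{\omega_1}$ of that work. The axial self-energy is of the same order, and it cancels the double pole of this term at $q^2=m^2$.

The complete pole contribution follows from Eq. (24) with $E_*^2=E^2+2m_f^2$ and $Z=2(1+s)/E_*$:
$$\mathbf A_+=(\mathbf p\times\sigma\mathbf p)\Big[\frac{Ef'-f}{E^3}+\frac{m_f^2}{E^5}\,G\Big],\tag{29}$$
$$G=E^2f''-(3+x^2\mathcal Q_1)\,Ef'+(3-x^2+3x^4\mathcal Q_1)\,f .\tag{30}$$
For $p\ll m$ the two functions reduce to
$$G\to E^2f''-\tfrac{10}3Ef'+\tfrac{18}5f,\qquad G_{\omega_1}\to-\tfrac25Ef'+\tfrac65f .$$

The function $G$ includes the thermal-mass shift of both terms of the free result. The same shift enters the denominator of Eq. (23), since $F_+=2mf(E_*)/E_*$. The Landau cut at $0<q_0<p$ contributes through Eq. (9) in addition to the pole.

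These expressions are controlled for $gT\ll E\ll T$. At other momenta one should insert the appropriate equilibrium self-energy into Eq. (23), which remains exact.

The way Eq. (27) is divided into terms, and the division into frequencies, both refer to evolution with $\Upsilon$. Refs. [1,7,8] use evolution with $H$, for which individual terms can differ. The integral over all frequencies is the equal-time correlator, and it does not depend on this choice.

### C. Application to heavy ion collisions

Equation (18) separates the fifteen gradients $\partial_i\beta^\mu$ and $\partial_i\zeta$ into two groups. The responses to the six components of $\kappa_{ij}$ are given by homogeneous equilibrium correlators. The other nine are the thermal vorticity (16) and $\nabla\zeta$. For these, Eq. (8) applies, but $\Sigma_A$ and $\Sigma_T$ remain independent inputs. The vortical part was studied at order $g^2$ in Ref. [7].

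Suppose that $T$ and $\zeta$ are constant on the hyperplane and $\nabla\times\mathbf u=0$. Then $\partial_i\beta^j$ is symmetric and $\beta^0\partial_i\beta^0=\beta^j\partial_i\beta^j$, so Eq. (16) vanishes. For such an isothermal irrotational flow, Eq. (17) gives the entire first-order Wigner function, at any flow velocity.

In the rest frame, the input $\mathbf V_0(\mathbf r)$ is a static correlator with a spatial Wilson line. At $\mu=0$ it can be computed in Euclidean lattice QCD without analytic continuation. Equation (15) then gives the shear-induced spin correlator at strong coupling.

## IV. Conclusions and outlook

We have obtained the first-order axial Wigner function in local equilibrium to all orders in the self-energy, and fixed its shear part by a Ward identity. In the fluid rest frame, interactions affect this part only through the equilibrium vector Wigner function. The shear-induced axial and tensor self-energies are momentum derivatives of the equilibrium vector and scalar ones. This supplies, for shear in the state (1), the contributions omitted in Ref. [1].

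The results have three limits.

- They concern the local-equilibrium state. Collisional corrections must be added, and at weak coupling these are of the same order as the free result [12].
- They use the Belinfante tensor. Other pseudo-gauges define different local-equilibrium states [19].
- We have not computed $\Sigma_A$ and $\Sigma_T$ for vorticity, temperature gradients or $\nabla\zeta$.

Equation (12) holds for any operator. It can therefore also be applied to gluon correlators and to the four-quark correlators that enter the spin alignment of vector mesons.

## Appendix A: Derivation of Eq. (8)

Let $L=\gamma\cdot\tilde q-\tilde m$ at zeroth order, $\mathcal N=\gamma\cdot\tilde q+\tilde m$ and $S_0=\mathcal N/D$. Denote by $L_1$ the first-order part of Eq. (7). The Moyal product is $a\star b=ab+\frac i2\{a,b\}+\cdots$, so $S^{-1}\star S=1$ gives
$$S_1=-S_0L_1S_0+\tfrac i2\,S_0\big(\partial_{\mathbf X}L\cdot S_0\,\partial_{\mathbf p}L-\partial_{\mathbf p}L\cdot S_0\,\partial_{\mathbf X}L\big)S_0 .$$

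From $\mathcal N\gamma^\rho\mathcal N=-D\gamma^\rho+2\tilde q^\rho\mathcal N$ one finds
$$\mathcal N\gamma^\rho\mathcal N\gamma^\sigma\mathcal N-(\rho\leftrightarrow\sigma)=iD\,(\gamma^{\rho\sigma}\mathcal N+\mathcal N\gamma^{\rho\sigma}).$$
The required trace is
$$\mathrm{tr}\big[\gamma^\mu\gamma^5(\gamma^{\rho\sigma}\mathcal N+\mathcal N\gamma^{\rho\sigma})\big]=-8\,\epsilon^{\mu\nu\rho\sigma}\tilde q_\nu .$$
Together these give the first term of Eq. (8). The terms with $\{\tilde m,\tilde q_\sigma\}$ are proportional to $\mathcal N[\gamma\cdot\tilde q,\gamma^\sigma]\mathcal N=-D[\gamma\cdot\tilde q,\gamma^\sigma]$, which has no axial trace.

The part of $\mathcal N\gamma^{\rho\sigma}\mathcal N$ that is odd in $\gamma$ matrices is $\tilde m(\gamma^{\rho\sigma}\gamma\cdot\tilde q+\gamma\cdot\tilde q\,\gamma^{\rho\sigma})$. This gives the second term. The odd part of $\mathcal N\gamma^5(\gamma\cdot B)\mathcal N$ is
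$$\gamma^5\big[(\tilde q^2+\tilde m^2)\,\gamma\cdot B-2(\tilde q\cdot B)\,\gamma\cdot\tilde q\big],$$
which gives the last two terms.

Finally, $\mathcal N^2$, $\mathcal N\gamma^\rho\mathcal N$ and $\mathcal N\gamma^5\mathcal N=-D\gamma^5$ have no axial trace. Hence $\Sigma_P$ and the first-order parts of $\Sigma_F$ and $\Sigma_V$ do not contribute.

## Appendix B: Consistency of Eqs. (8) and (22)

Write $\tilde q^\mu=(a,\tilde{\mathbf p})$. For a locally uniform velocity, Eq. (20) gives, at fixed $w$,
$$\delta a=\mathbf v\cdot\tilde{\mathbf p}-q_0\,\mathbf v\cdot\partial_{\mathbf p}a,\qquad \delta\tilde{\mathbf p}=a\mathbf v-q_0\,(\mathbf v\cdot\partial_{\mathbf p})\tilde{\mathbf p}.$$
Set $v_i=\kappa_{ij}X^j$. The terms proportional to $q_0$ cancel in the Poisson brackets because $\kappa$ is symmetric, leaving
$$\{a,\tilde p^l\}=\tilde p^i\,d_i\tilde p^l-a\,d_la,\qquad \{\tilde p^l,\tilde p^m\}=a\,(d_l\tilde p^m-d_m\tilde p^l).$$

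Let $\mathbf b=\mathbf d\times\tilde{\mathbf p}$. Equation (22) reads $\mathbf B=-\mathbf b/2$ and $\Sigma_{T,0i}=-d_i\tilde m/2$. The Poisson-bracket, tensor and axial parts of the square bracket in Eq. (8) are, respectively,
$$(\tilde{\mathbf p}^2-a^2)\,\mathbf b-(\tilde{\mathbf p}\cdot\mathbf b)\,\tilde{\mathbf p}+\tfrac12\tilde{\mathbf p}\times\mathbf d\,(\tilde{\mathbf p}^2-a^2),$$
$$\tfrac12\tilde{\mathbf p}\times\mathbf d\,\tilde m^2,$$
$$(\tilde{\mathbf p}\cdot\mathbf b)\,\tilde{\mathbf p}+\tfrac12(a^2-\tilde{\mathbf p}^2+\tilde m^2)\,\mathbf b .$$
Their sum is $-\frac12(D\,\mathbf b+\tilde{\mathbf p}\times\mathbf dD)$. Thus $\boldsymbol{\mathsf A}=-\frac12\mathbf d\times(4\tilde{\mathbf p}/D)$ for arbitrary self-energies, as required.

## Appendix C: Free fields at arbitrary wave number

Here we check Eq. (15) without using the Ward identity. Take $\mathbf v\propto\mathbf k\,e^{i\mathbf k\cdot\mathbf x}$. Let $\mathbf p_\pm=\mathbf p\pm\mathbf k/2$, with energies $E_\pm$, and let $\Lambda_\tau$ with $\tau=\pm1$ be the free energy projectors. First-order perturbation theory gives
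$$\delta R=-(\mathbf v\cdot\mathbf p)\sum_{\tau,\tau'}\frac{f(\tau E_+)-f(\tau'E_-)}{\tau E_+-\tau'E_-}\,\Lambda_\tau(\mathbf p_+)\Lambda_{\tau'}(\mathbf p_-).$$
The axial trace of the projectors is $i\tau\tau'\,\mathbf k\times\mathbf p/(E_+E_-)$. With $n(E)=f(E)-f(-E)$ and $n_\pm=n(E_\pm)$, we obtain
$$\mathbf A=-\frac{i(\mathbf v\cdot\mathbf p)\,\mathbf k\times\mathbf p}{E_+E_-}\Big[\frac{n_+-n_-}{E_+-E_-}-\frac{n_++n_-}{E_++E_-}\Big]=-i\,\mathbf v\times\mathbf p\,\Big[\frac{n_+}{E_+}-\frac{n_-}{E_-}\Big].$$
The last step uses $E_+^2-E_-^2=2\mathbf p\cdot\mathbf k$ and $\mathbf v\parallel\mathbf k$.

Since $\mathbf V_0=2\mathbf p\,n/E$, this equals $\frac i2\mathbf v\times[\mathbf V_0(\mathbf p_-)-\mathbf V_0(\mathbf p_+)]$, which is the Wigner transform of Eq. (15). As $\mathbf k\to0$, the terms with $\tau=\tau'$ give $(\mathbf p\times\sigma\mathbf p)\,n'/E^2$. The particle-antiparticle terms with $\tau=-\tau'$ give $-(\mathbf p\times\sigma\mathbf p)\,n/E^3$.

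## Appendix D: Hard-thermal-loop terms

Let $\mathcal L=\partial_{q_0}+(q_0/p)\,\partial_p$, which is the derivative along the mass shell. Boosting the medium at fixed $q$ changes the self-energy by
$$\delta\Sigma_V^0=(\mathbf v\cdot\mathbf p)(s-\mathcal Ls_0),\qquad \delta\boldsymbol\Sigma_V=(s_0-q_0s)\,\mathbf v-\mathbf p\,(\mathbf v\cdot\mathbf p)\,\mathcal Ls .$$
The explicit gradient of $\Sigma_V$ therefore contributes
$$q_0\,\nabla\times\boldsymbol\Sigma_V+\mathbf p\times\nabla\Sigma_V^0=(\mathbf p\times\sigma\mathbf p)\,(s-\mathcal Ls_0+q_0\mathcal Ls)$$
to the square bracket in Eq. (8).

For Eq. (25) one has $\mathcal Ls_0=-s$ and $\mathcal Ls=-m_f^2(\mathcal Q_0-3x\mathcal Q_1)/p^3$. The last factor above is then
$$\frac{m_f^2}{p^2}\big[3(x^2-1)\mathcal Q_1-1\big]=2q^2c .$$
Its residue in Eq. (9) is $E^{-1}\partial_{q_0}(2q^2cf/q_0)$ at $q_0=E$, which gives Eq. (28).

The second term of Eq. (27) follows from $\tilde q\cdot\Sigma_A=0$. The third comes from $\nabla q_0=\sigma\mathbf p$ at fixed $w$. Its coefficient is
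$$(1+s)\big[(1+s)\,\partial_{q_0}a-a\,\partial_{q_0}s\big],\qquad a=q_0+s_0 .$$
This equals $1+s$ to first order, because $\partial_{q_0}s_0-q_0\partial_{q_0}s=-s$.

Finally, expanding Eq. (24) in $m_f^2$ gives
$$G=E^4\frac{d}{dE}\Big[\frac1E\frac{d}{dE}\frac fE-\frac{f\,\mathcal Q_1}{Ep^2}\Big],$$
with derivatives taken along the mass shell. Using $x\mathcal Q_0=\mathcal Q_1+1$, this is Eq. (30).
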